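\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{secdot}
\usepackage{sectsty}
\sectionfont{\center \normalsize}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
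\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Cp}[1]{$(\ast_{#1})$}

\begin{document}

\title{\large \textbf{TOTARO'S QUESTION FOR TORI OVER\\ DISCRETELY VALUED AND GLOBAL FIELDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Totaro asked whether a torsor under a connected linear algebraic group that has a zero-cycle of degree $d$ must have a closed \'etale point of degree dividing $d$.
We determine exactly which complete discretely valued fields with perfect residue field give an affirmative answer for all tori.
We also show that the least rank of a torus giving a negative answer is 4 over $\Q$, and is 3 over every finitely generated field that is neither finite nor global.
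\end{abstract}

\section{Introduction}

The index $\ind(X)$ of a variety $X$ over a field $K$ is the greatest common divisor of the degrees of its closed points, or equivalently the least positive degree of a zero-cycle on $X$.
A general variety need not have a closed point of degree $\ind(X)$.
Serre asked whether a torsor of index 1 under a connected linear algebraic group has a rational point, and Totaro extended the question to every index.

\medskip
\noindent\textbf{Totaro's Question} (\cite{Tot}).
Suppose that a torsor $X$ under a smooth connected linear algebraic group has a zero-cycle of degree $d\geq 1$.
Is there a closed \'etale point on $X$ whose degree divides $d$?
\medskip

The answer to Serre's question is yes over number fields (Sansuc \cite{San}) and for reductive groups with factors of types $A$, $B$ and $C$ in characteristic $\neq 2$ (Bhaskhar \cite{Bha}; see Scavia \cite{Sca} for spin groups of type $D$).
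For Totaro's question, affirmative answers were obtained by Totaro \cite{Tot} and Garibaldi--Hoffmann \cite{GH} for certain exceptional groups, by Black--Parimala \cite{BP} for simply connected groups of rank $\leq 2$ in characteristic $\neq 2$, and by Gordon-Sarney \cite{Gor} for tori of rank $\leq 2$.
Recently, Ofek--Reichstein--Scavia \cite{ORS} gave an affirmative answer over $k((t_1))\cdots((t_r))$ for groups defined over an algebraically closed field $k$ of good characteristic.

The first counterexamples are due to Gordon-Sarney and Suresh \cite{GS}.
They found torsors of index $p$ with no point of degree $p$ over $p$-adic fields, and examples of rank 8 and index 2 over $\Q_2$ and $\Q$.
Theorems 1.1 and 1.2 of \cite{GS} (we refer throughout to the arXiv version) also assert that there are semisimple groups and tori of rank 3 with counterexamples of index 2 over any complete discretely valued field whose residue field is global of characteristic $\neq 2$.
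The argument given for these two theorems has a gap.
Its torsor comes from a quaternion algebra whose corestriction has index 4, so all its closed points have degree divisible by 4, and it has no zero-cycle of degree 2.
We prove the assertion for tori below, with a different torsor.

In this paper, we replace the hypothesis that the residue field is global by a necessary and sufficient condition, and we find the optimal rank over most finitely generated fields.
Write $\Gamma_k$ for the absolute Galois group of a field $k$.
For a prime $p\neq\chr k$, consider the condition
\[
(\ast_p)\qquad \ell^*=k^*\ell^{*p}\ \text{ for every finite separable extension $\ell/k$ of degree prime to $p$.}
\]
Sections 2 and 3 contain the proofs of the next two theorems.

\begin{thm}\label{main-p}
Let $K$ be a complete discretely valued field with arbitrary residue field $k$, and let $p\neq\chr k$ be a prime.
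\begin{enumerate}[(1)]
\item Totaro's question has an affirmative answer for all torsors of index $p$ under $K$-tori if and only if $k$ satisfies \Cp{p}.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item Totaro's question has an affirmative answer for all torsors of $p$-power index under $K$-tori;
\item every finite separable extension of $k$ satisfies \Cp{p};
\item $k$ satisfies \Cp{p}, and either $\mu_p\subset k$ or the Sylow $p$-subgroups of $\Gamma_k$ are abelian.
\end{enumerate}
\end{enumerate}
Each counterexample in (1) or (2) has the same splitting fields as some torsor under a quasi-split semisimple group.
\end{thm}

\begin{thm}\label{main}
Let $K$ be a complete discretely valued field with perfect residue field $k$.
The following are equivalent:
\begin{enumerate}[(a)]
\item Totaro's question has an affirmative answer for all torsors under $K$-tori;
\item every finite extension of $k$ satisfies \Cp{p} for every prime $p\neq\chr k$.
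\end{enumerate}
If $\chr k=0$, they are also equivalent to each of the following:
\begin{enumerate}[(a),start=3]
\item every nonempty $K$-variety $X$ acquires index 1 over an extension of degree $\ind(X)$;
\item Totaro's question has an affirmative answer for all semisimple $K$-groups with factors of types $A$, $B$ and $C$.
\end{enumerate}
If $\chr k=0$ and $k$ contains all roots of unity, they hold if and only if $\Gamma_k$ is pronilpotent.
\end{thm}

The counterexamples of index $p$ do not require completeness.
As a result, the answer is negative, for tori and for semisimple groups, over every global field, every non-archimedean local field, and every function field of transcendence degree $\geq 2$ over any field, such as $\C(x,y)$ (see \ref{examples}).

Let $r(K)$ be the least rank of a $K$-torus for which Totaro's question has a negative answer.
By \cite{Gor}, $r(K)\geq 3$ for every field $K$.
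Sections 4 and 5 are devoted to the following (see \ref{rank3}, \ref{rank4}, \ref{rank7}, \ref{lower}).

\begin{thm}\label{main-rank}
\begin{enumerate}[(1)]
\item Let $K$ be a complete discretely valued field with global residue field, or a finitely generated field that is neither finite nor global. Then $r(K)=3$.
\item Let $K$ be a global field. Then $r(K)\geq 4$. If $-1$ is not a square in $K$, then $r(K)=4$. If $\chr K\neq 2$, then $r(K)\leq 7$.
\end{enumerate}
All the upper bounds come from torsors with a zero-cycle of degree 2 and no closed point of degree 1 or 2.
\end{thm}

The rank 8 example of \cite{GS} over $\Q$ already has no quadratic point over $\Q_2$.
Our rank 4 torsor has a point of degree at most 2 over every completion, so the obstruction is a global one.

Several things remain undecided.
We do not treat torsors of $p$-power index when the residue field is imperfect of characteristic $p$.
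Our semisimple examples have large rank, so we do not recover the rank 3 assertion of \cite{GS} for semisimple groups.
Finally, in residue characteristic 0, Theorem \ref{main}(c) reduces Totaro's question for arbitrary connected groups over the fields of that theorem to Serre's question, which we do not settle there.

\begin{ques}
When $\chr k=0$, do the conditions of Theorem \ref{main} give an affirmative answer for every connected linear algebraic $K$-group?
What is $r(K)$ for a global field $K$ in which $-1$ is a square?
\end{ques}

\section{Examples over Discretely Valued Fields}

In this section, we construct the counterexamples required for Theorem \ref{main-p}.
As in \cite[\S 3]{GS}, Weil restrictions are used to exclude unwanted splitting fields.

We identify a torsor under a $K$-torus $T$ with its class $\xi\in H^1(K,T)$.
By restriction and corestriction, the order of $\xi$ divides $\ind(\xi)$, and an extension of degree prime to $p$ splits no nonzero $p$-primary class.
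A $p$-primary class has $p$-power index: if $E/K$ is a Galois splitting field of $T$, the class is split by the fixed field of a Sylow $p'$-subgroup of $\Gal(E/K)$ for each prime $p'\neq p$.
By taking composita, an affirmative answer to Totaro's question for the primary components of $\xi$ gives one for $\xi$.

For a finite separable extension $L/E$ and $a\in E^*$, let $[L/E,a]$ be the class of the torsor $N_{L/E}(z)=a$ under the norm one torus.
It is killed by $[L:E]$.
If $E/K$ is finite separable and $\eta$ is a class over $E$, then a field $M\supset K$ splits the Weil restriction $R_{E/K}\eta$ if and only if every field factor of $E\otimes_KM$ splits $\eta$.
A tuple of classes is regarded as a class for the product torus.

\begin{lem}\label{twin}
Let $T$ be a torus over a field $K$, let $p\neq\chr K$, and let $\xi\in H^1(K,T)$ be $p$-primary.
There is a torsor under a quasi-split semisimple $K$-group of type $A$ with the same splitting fields as $\xi$.
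\end{lem}

\begin{proof}
Let $E/K$ be a finite Galois extension splitting $T$, let $n$ be the $p$-part of $[E:K]$, and put $\mu=T[n]$.
For every field $M\supset K$, the group $nH^1(M,T)$ has no $p$-torsion.
Hence $\xi$ has the same splitting fields as its Kummer boundary $\alpha\in H^2(K,\mu)$.

Embed $\mu$ in $R_{E/K}(\mu_n)^r$, so that $\alpha$ gives $r$ classes in $\Br(E)[n]$.
Let $m$ be a power of $p$ divisible by $n$ and by their indices.
Put $\tilde G=R_{E/K}(SL_m)^r$, with center $Z\supset\mu$, and $G=\tilde G/\mu$.
The image of $\alpha$ in $H^2(K,Z)$ is the boundary of a $\tilde G/Z$-torsor.
This image dies in $H^2(K,Z/\mu)$, so the torsor lifts to a $G$-torsor $Y$.
The boundary of $Y$ in $H^2(K,\mu)$ differs from $\alpha$ by the boundary of a class in $H^1(K,Z/\mu)$.
After twisting $Y$ by this central class, its boundary is $\alpha$.
Since $H^1(M,\tilde G)=1$ for all $M$, we have $Y(M)\neq\emptyset$ if and only if $\alpha_M=0$.
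\end{proof}

\begin{prop}\label{index-p}
Let $K$ be a discretely valued field, not necessarily complete, with uniformizer $t$ and residue field $k$, and let $p\neq\chr k$.
Let $\ell/k$ be a separable extension of degree $n$ prime to $p$, and let $L/K$ be an extension of degree $n$ with residue field $\ell$.
Let $u\in L$ be a unit with residue $\bar u\notin k^*\ell^{*p}$.
Then there is a class $\xi$ of order $p$ for a $K$-torus that is split by $F=L(\sqrt[p]{ut})$ and by no extension of $K$ of degree at most $p$.
In particular, $\ind(\xi)=p$.
\end{prop}

\begin{proof}
Put $L_1=L(\sqrt[p]{u})$, which is unramified of degree $np$ over $K$ with residue field $\ell_1=\ell(\sqrt[p]{\bar u})$.
Put $E=K(s)$ with $s^p=t$.

A Sylow $p$-subgroup of $\Gamma_\ell$ is nontrivial, since $[\ell_1:\ell]=p$.
If it were finite, then by Artin--Schreier $p=2$ and its fixed field would be real closed.
One of $\pm\bar u$ would be a square in that field, hence in $\ell$, contrary to hypothesis.
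So it is infinite.
We can therefore choose a finite separable extension $K'/K$ containing the Galois closure of $L_1$, with an unramified extension of the valuation, and a separable extension $K''/K'$ of degree $p$ whose residue extension also has degree $p$.
Define $\xi=(\xi_1,\xi_2)$ by
\[
\xi_1=R_{E/K}[L_1E/E,\,s^n],\qquad \xi_2=R_{K'/K}[K''/K',\,t].
\]
Both classes are killed by $p$.
Every factor of $E\otimes_KF$ contains $L$ and $p$-th roots of $t$ and $ut$.
It therefore contains a copy of $L_1$, so $F$ splits $\xi_1$.
All conjugates of $u$ are $p$-th powers in $K'$.
Hence $t$ is a $p$-th power in every factor of $K'\otimes_KF$, and $F$ splits $\xi_2$.

It remains to exclude splitting fields of degree at most $p$.
For this we may replace all fields by their completions.
A splitting field of degree less than $p$ would force $\xi=0$, so suppose that $M/K$ has degree $p$ and splits $\xi$.
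Either $M$ is unramified, or $M=K(\sqrt[p]{ct})$ for a unit $c$.
Let $R$ be a field factor of $E\otimes_KM$.
In both cases $R/E$ is unramified, so $s$ is a uniformizer of $R$.
The residue field $r$ of $R$ is that of $M$ in the first case, and is generated over $k$ by a $p$-th root of $\bar c$ in the second.

Now $s^n$ is a norm from the unramified $R$-algebra $L_1\otimes_KR$.
Taking valuations, we see that $\ell_1\otimes_kr$ has a factor of degree prime to $p$ over $r$.
This factor contains $\ell_1$, so $[r:k]=p$.
Then $\ell\otimes_kr$ is a field while $\ell_1\otimes_kr$ is not.
Thus $\bar u$ is a $p$-th power in $\ell\otimes_kr$, that is, $\ell\otimes_kr\simeq\ell_1$ over $\ell$.

In the ramified case, Kummer theory (cf. \cite[Lemma 3.1]{GS}) gives $\bar u\in\bar c^{\,i}\ell^{*p}$ for some $i$, a contradiction.
In the unramified case, $M$ embeds in $L_1\subset K'$, so $K'$ is a factor of $K'\otimes_KM$.
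Since $M$ splits $\xi_2$, the uniformizer $t$ of $K'$ is a norm from the unramified extension $K''$, which is again a contradiction.
\end{proof}

Let $P$ be a Sylow $p$-subgroup of $\Gamma_k$.
Restriction to a Sylow $p$-subgroup is injective on $H^1(-,\mu_p)$, so \Cp{p} says exactly that
\begin{equation}\label{sylow}
H^1(\Gamma_k,\mu_p)\longrightarrow H^1(P,\mu_p)\quad\text{is surjective.}
\end{equation}
In particular, \Cp{p} is unaffected by purely inseparable extensions.
The first part of the next lemma is Tate's criterion for $p$-nilpotence \cite{Tat64}.

\begin{lem}\label{structure}
Let $k$ satisfy \Cp{p}, and let $\omega:\Delta=\Gal(k(\mu_p)/k)\to\F_p^*$ be the cyclotomic character.
There is a closed normal subgroup $H\subset\Gamma_{k(\mu_p)}$ of $\Gamma_k$, of order prime to $p$, such that $\Gamma_k/H\simeq\Pi\rtimes\Delta$.
Here $\Pi\simeq P$, and $\Delta$ acts on the Frattini quotient of $\Pi$ by $\omega$.
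If $\Delta=1$ or $P$ is abelian, then every finite separable extension of $k$ satisfies \Cp{p}.
\end{lem}

\begin{proof}
Let $\Gamma'=\Gamma_{k(\mu_p)}$, and let $\Pi=\Gamma'/H$ be its maximal pro-$p$ quotient.
Take cohomology with coefficients in $\F_p$.
By \eqref{sylow}, the surjection $P\to\Pi$ induces an isomorphism on $H^1$.
Since $H^1(H)=0$, the maps $H^2(\Pi)\to H^2(\Gamma')\to H^2(P)$ are injective.
The five-term sequence for $P\to\Pi$ gives $H^1(P\cap H)^\Pi=0$, so $P\cap H=1$.
Thus $H$ has order prime to $p$, and $\Gamma_k/H\simeq\Pi\rtimes\Delta$ by Schur--Zassenhaus.
By \Cp{p}, $\Delta$ acts trivially on $k(\mu_p)^*/k(\mu_p)^{*p}=\Hom(\Pi,\mu_p)$, so it acts on the Frattini quotient by $\omega$.

Suppose that $\Delta=1$ or $\Pi$ is abelian.
In the latter case, decomposing $\Pi$ into eigenspaces shows that $\Delta$ acts on it by the Teichm\"uller lift of $\omega$.
The image in $\Pi\rtimes\Delta$ of an open subgroup of $\Gamma_k$ has the form $\Pi_1\rtimes\Delta_1$, with $\Pi_1$ open in $\Pi$ and $\Delta_1$ mapping injectively to $\Delta$.
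Every homomorphism $\Pi_1\to\mu_p$ is $\Delta_1$-equivariant, and so comes from $H^1(\Pi_1\rtimes\Delta_1,\mu_p)$.
This proves \eqref{sylow} for the open subgroup.
\end{proof}

\begin{prop}\label{higher}
Let $K$ be a complete discretely valued field with residue field $k$, and let $p\neq\chr k$.
Suppose that $k$ satisfies \Cp{p}, that $\mu_p\not\subset k$, and that $P$ is not abelian.
Then there is a $p$-primary class $\xi$ for a $K$-torus with no splitting field of degree $\ind(\xi)$.
\end{prop}

\begin{proof}
Use the notation of (\ref{structure}).
Among the $\Delta$-stable open normal subgroups of $\Pi$ with nonabelian quotient, choose $U'$ of least index.
As $|\Delta|$ divides $p-1$, the center of $\Pi/U'$ contains a $\Delta$-stable subgroup $U/U'$ of order $p$.
By minimality, this is the commutator subgroup.
The commutator is then a bilinear map on the Frattini quotient, so $\Delta$ acts on $U/U'$ by $\omega^2$.

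Let $L/K$ be the unramified Galois extension with group $(\Pi/U)\rtimes\Delta$, and put $K_1=L^\Delta$ and $q=p[K_1:K]$.
The unramified extension corresponding to $U'$ is $L(\sqrt[p]{u})$ for a unit $u$.
By Kummer theory, the class of $u$ in $L^*/L^{*p}$ is fixed by $\Pi/U$, while $\Delta$ acts on it by $\omega^{-1}\neq 1$.
So (\ref{index-p}) applies to $L/K_1$, to $u$, and to a uniformizer $t$ of $K$.
It gives a class $\eta$ of order $p$ over $K_1$ that is split by $F=L(\sqrt[p]{ut})$ and by no extension of $K_1$ of degree at most $p$.
The extension $F/K(\mu_p)$ is Galois, and every $K$-embedding of $K_1$ in $F$ is induced by an element of $\Gal(F/K(\mu_p))$.
Hence every factor of $K_1\otimes_KF$ is $K_1$-isomorphic to $F$, and $F$ splits $R_{K_1/K}\eta$.

Next we construct a class whose splitting fields of degree dividing $q$ contain a conjugate of $K_1$.
For each field $E$ with $K(\mu_p)\subset E\subset L$ and $[L:E]=p$, write $L=E(\sqrt[p]{w})$ with $w$ a unit.
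Fix roots $w^{1/q}$ and $t^{1/q}$ in a separable closure, and for $0\leq j<q$ put
\[
s_j=(w^{1/q})^j\,t^{1/q},\qquad E_j=E(s_j).
\]
Let $\theta$ be the tuple of the classes $R_{E_j/K}[LE_j/E_j,s_j]$ for all $E$ and $j$.
It is killed by $p$, and it is split by $L$ because $L/K$ is Galois.

Let $M/K$ have degree dividing $q$, and suppose $L\not\subset M(\mu_p)$.
Then some $g\in\Gamma_{M(\mu_p)}$ acts on $L$ with order $p$; let $E$ be its fixed field in $L$.
It multiplies $w^{1/q}$ by a primitive $q$-th root of unity, so it fixes $s_j$ for some $j$.
Hence $R=ME_j$ does not contain $L$, and $LR/R$ is unramified of degree $p$.
By Abhyankar's lemma $R/E_j$ is unramified.
So $s_j$ is a uniformizer of $R$ and is not a norm from $LR$.
Thus $M$ does not split $\theta$.

Let $\xi=(\theta,R_{K_1/K}\eta)$.
It is $p$-primary and split by $F$, so $\ind(\xi)$ divides $q$.
Suppose that $M$ splits $\xi$ and $[M:K]$ divides $q$.
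Then $L\subset M(\mu_p)$, so the image of $\Gamma_M$ in $\Gal(L/K)$ has order prime to $p$ and is conjugate to a subgroup of $\Delta$.
Therefore $K_1$ embeds in $M$, and $M$ is a factor of $K_1\otimes_KM$ of degree at most $p$ over $K_1$.
This factor splits $\eta$, a contradiction.
\end{proof}

\begin{ex}\label{examples}
For $p\nmid q$, the field $\F_q$ satisfies \Cp{p} if and only if $p$ divides $q-1$.
A field $k$ with two inequivalent discrete valuations satisfies \Cp{p} for no $p$.
Indeed, weak approximation gives a separable extension $\ell/k$ of degree $p+1$ that is totally ramified at the first valuation and totally split at the second.
An element with values 0 and 1 at two extensions of the second valuation is not in $k^*\ell^{*p}$.

By (\ref{index-p}) and (\ref{twin}), Totaro's question therefore has a negative answer for tori and for semisimple groups over all global fields, all non-archimedean local fields, and all function fields of transcendence degree $\geq 2$.
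Over $\C(x,y)$ and $\C(x)((t))$ there are counterexamples of every prime index.
\end{ex}

\section{Fields with an Affirmative Answer}

In this section, we show that the examples above account for all the failures in Theorems \ref{main-p} and \ref{main}.

\begin{prop}\label{positive}
Let $K$ be a field satisfying \Cp{p}, let $X$ be a nonempty $K$-variety, and let $p^a$ be the $p$-part of $\ind(X)$.
If $a\geq 2$, assume that all finite separable extensions of $K$ satisfy \Cp{p}.
Then there is a separable extension $M/K$ of degree $p^a$ such that $\ind(X_M)$ is prime to $p$.
\end{prop}

\begin{proof}
We may assume $a\geq 1$.
Choose a closed point whose residue field $F$ has degree with $p$-part $p^a$, and let $F_s$ be the separable closure of $K$ in $F$.
Choose Sylow $p$-subgroups $P'\subset\Gamma_{F_s}$ and $P\subset\Gamma_K$ with $P'\subset P$.
As $[P:P']=p^a$, some nontrivial homomorphism $P\to\mu_p$ vanishes on $P'$.
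By \eqref{sylow}, it is the Kummer character of an element $c\in K^*$.
Then $c$ is a $p$-th power in $F_s$ but not in $K$, so $F$ contains a field $K_1=K(\sqrt[p]{c})$ of degree $p$.
The index of $X_{K_1}$ divides $[F:K_1]$, and $\ind(X)$ divides $p\ind(X_{K_1})$.
So the $p$-part of $\ind(X_{K_1})$ is $p^{a-1}$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-p}]
If $k$ satisfies \Cp{p}, then so does $K$.
Indeed, if $L/K$ has degree prime to $p$, then its ramification index and residue degree are prime to $p$.
By Hensel's lemma, $L^*/L^{*p}$ is then generated by a uniformizer of $K$ and the units of $K$.
In the same way, (2b) implies \Cp{p} for all finite separable extensions of $K$.

A $p$-primary class of index prime to $p$ is zero.
So (\ref{positive}) gives the ``if'' part of (1) and the implication (b) $\Rightarrow$ (a) of (2).
The ``only if'' part of (1) is (\ref{index-p}).
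The implication (a) $\Rightarrow$ (c) follows from (\ref{index-p}) and (\ref{higher}), and (c) $\Rightarrow$ (b) from (\ref{structure}).
The last assertion is (\ref{twin}).
\end{proof}

\begin{prop}\label{wild}
Let $K$ be a complete discretely valued field whose residue field $k$ is infinite and perfect of characteristic $p$, and let $T$ be a $K$-torus.
Every $\xi\in H^1(K,T)$ of order $p^a$ is split by a separable extension of degree $p^a$.
\end{prop}

\begin{proof}
By induction, it suffices to treat $a=1$.
Let $K^\ur$ be the maximal unramified extension, with valuation ring $\cO^\ur$ and absolute Galois group $I$.
Let $\cT$ be the identity component of the N\'eron model of $T$.
There is an exact sequence of $\Gamma_k$-modules, functorial in $T$,
\[
0\to\cT(\cO^\ur)\to T(K^\ur)\to X_*(T)_I\to 0
\]
(see \cite{BG}, and \cite[\S 7]{Kot}).
By Lang's theorem $H^1(K^\ur,T)=0$, so $H^1(K,T)=H^1(k,T(K^\ur))$.
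By Hensel's lemma, $H^1(k,\cT(\cO^\ur))$ injects into $H^1(k,\cT_k)$.
The latter has no $p$-torsion, since $k$ is perfect and $\cT_k$ is the product of a torus and a split unipotent group.
Hence the natural map $H^1(K,T)\to H^1(k,X_*(T)_I)$ is injective on $p$-primary torsion, for every torus $T$.

There are infinitely many totally ramified separable extensions $F/K$ of degree $p$ that remain pairwise non-isomorphic over $K^\ur$.
If $\chr K=p$, take $x^p-x=t^{-n}$, where $t$ is a uniformizer and $n>0$ is prime to $p$.
If $\chr K=0$, take $x^p=t(1+ct)$, where $c$ runs through representatives of $k$.
These are distinct over $K^\ur$ because a 1-unit of $K^\ur$ that is a $p$-th power is congruent to 1 modulo $t^2$.

Choose such an $F$ that is not contained in the minimal splitting field of $T$ over $K^\ur$.
Then $I$ and $I\cap\Gamma_F$ have the same image in the automorphism group of $X_*(T)$.
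So the norm $R_{F/K}(T_F)\to T$ induces an isomorphism on $X_*(-)_I$.
Consequently $\cores:H^1(F,T)\to H^1(K,T)$ is injective on $p$-primary torsion.
Since $\cores(\xi_F)=p\xi=0$, we get $\xi_F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{main-p}, (a) implies (b), and (b) gives an affirmative answer for $p$-primary classes when $p\neq\chr k$.
Condition (b) forces $k$ to be infinite (\ref{examples}), so (\ref{wild}) handles $p=\chr k$.
Hence (b) implies (a).

Let $\chr k=0$.
Under (b), the compositum of the fields given by (\ref{positive}) for the primes dividing $\ind(X)$ proves (c).
Bhaskhar's affirmative answer to Serre's question for types $A$, $B$ and $C$ \cite[Theorem 1.2]{Bha} gives (c) $\Rightarrow$ (d), and (\ref{twin}) gives (d) $\Rightarrow$ (a).

Finally, suppose that $k$ contains all roots of unity.
By \eqref{sylow} and (\ref{structure}), (b) holds if and only if $\Gamma_k$ has a normal $p$-complement for every $p$.
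This means that $\Gamma_k$ is pronilpotent.
\end{proof}

\begin{rem}\label{local}
Let $K$ be a local field with residue field $\F_q$, and let $p\nmid q$.
By Theorem \ref{main-p}, tori over $K$ give a counterexample of $p$-power index if and only if $p\nmid q-1$.
In particular, they give none of 2-power index when $q$ is odd, so these fields must be excluded from the statement for tori in \cite[Theorem 1.3]{GS}.
\end{rem}

\section{Examples of Small Rank}

In this section, we prove the upper bounds in Theorem \ref{main-rank}.
We first recall a theorem of Tate (\cite{Tat66}; see also \cite{BK}).
Let $E/K$ be a finite Galois extension of global fields with group $\Gamma$, and let $T$ be a $K$-torus split by $E$, with cocharacter lattice $\Lambda$.
For each place $v$ of $K$, fix a place $w$ of $E$ above it, with decomposition group $\Gamma_w$.
We call $v$ \emph{cyclic} if $\Gamma_w$ is cyclic; all but finitely many places are cyclic.
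Let $\cV$ be the set of places of $E$, and let $\Lambda[\cV]_0$ be the kernel of the sum map $\Lambda\otimes\Z[\cV]=\Lambda[\cV]\to\Lambda$.
There are isomorphisms
\[
H^1(K,T)\simeq\big((\Lambda[\cV]_0)_\Gamma\big)_\tors,\qquad H^1(K_v,T)\simeq(\Lambda_{\Gamma_w})_\tors,
\]
the second of which is unchanged when $E$ is enlarged.
Localization $\xi\mapsto(\xi_v)$ corresponds to the natural map $(\Lambda[\cV]_0)_\Gamma\to\Lambda[\cV]_\Gamma=\bigoplus_v\Lambda_{\Gamma_w}$.
Restriction to the fixed field of a subgroup $H$ corresponds to the transfer $x\mapsto\sum_{g\in H\backslash\Gamma}gx$, and similarly in the local case.

By the homology sequence, $H^1(K,T)\to\bigoplus_vH^1(K_v,T)$ is surjective if $\Lambda_\Gamma=0$, and its kernel is always
\begin{equation}\label{sha}
\Sha(K,T)=\ker\big((\Lambda[\cV]_0)_\Gamma\to\Lambda[\cV]_\Gamma\big)
\simeq\coker\Big(\bigoplus_vH_1(\Gamma_w,\Lambda)\to H_1(\Gamma,\Lambda)\Big).
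\end{equation}
In particular, $\Sha(K,T)=0$ when $\Gamma$ is cyclic.

We use two lattices.
In both cases $\Gamma=Q\rtimes\langle\rho\rangle$, where $\rho$ has order 3 and $Q$ is a 2-group whose three subgroups of index 2 are cyclic.
\begin{enumerate}
\item[(A)] $\Gamma=A_4$ and $Q=V$ is the Klein four-group.
The lattice $\Lambda$ is the augmentation ideal of $\Z[V]$, on which $V$ acts by multiplication and $\rho$ by conjugation.
Then $T$ is the norm one torus of the quartic field $E^{\langle\rho\rangle}$.
\item[(H)] $\Gamma=\cO^*\simeq SL_2(\F_3)$, where $\cO$ is the ring of Hurwitz quaternions, and $Q$ is the quaternion group of order 8.
The lattice is $\Lambda=\cO$ with $g\cdot m=mg^{-1}$, so $T$ has rank 4.
We write $\fP=\cO(1+i)$. It is a two-sided ideal with $\cO/\fP=\F_4$.
\end{enumerate}

\begin{lem}\label{classes}
In cases (A) and (H), we have $\Lambda_Q\simeq(\Z/2)^2$ and $\Lambda_\Gamma=0$, and the transfer $\Lambda_Q\to\Lambda_C$ is zero for each subgroup $C\subset Q$ of index 2.
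Suppose that $\Gamma_w=Q$ at some place $v$.
Then for each $m\in\Lambda_Q$ there is a class $\xi\in H^1(K,T)$ that has $\xi_v=m$ and is trivial at all other places.
It is split by $E^C$ and by $E^{\langle\rho\rangle}$, so its index divides 2.
\end{lem}

\begin{proof}
In case (A), $\Lambda_V=\Lambda/\Lambda^2\simeq V$, and $V$ has no nonzero $\rho$-coinvariants.
If $C=\langle s\rangle$ and $V=\langle s,h\rangle$, the ideal $\Lambda$ is generated by $1-s$ and $1-h$.
The transfer vanishes because $(1+h)(1-h)=0$ and $(1+h)(1-s)=(1-s)(h-s)$.
In case (H), $\cO(1\pm g)=\fP$ for every $g$ of order 4, so $\Lambda_Q=\Lambda_C=\cO/\fP$ and the transfer vanishes.
Moreover $1-\rho$ has norm 3, so $\Lambda_\Gamma=0$.

The class $\xi$ exists because $\Lambda_\Gamma=0$.
It becomes trivial at the places of $E^C$ above $v$ because the transfers vanish.
It becomes trivial at the places of $E^{\langle\rho\rangle}$ above $v$ because $T$ splits there.
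As $E$ is cyclic over both fields, both split $\xi$.
Their degrees are 6 and $|Q|$.
\end{proof}

\begin{lem}\label{A4}
Let $v\neq v'$ be finite places of a global field $K$, and let $S$ be a finite set of other places.
There is an $A_4$-extension of $K$ whose decomposition group is $V$ at $v$, has order divisible by 3 at $v'$, and is trivial at the places of $S$.
\end{lem}

\begin{proof}
We use the Grunwald--Wang theorem in prime degree twice.
Choose a cyclic cubic extension $L/K$, with group $\langle\sigma\rangle$, that is split at $S\cup\{v\}$ and inert at $v'$.
Let $\psi_1,\psi_2$ be independent quadratic characters of $\Gamma_{K_v}$.
Choose a quadratic character $\psi$ of $\Gamma_L$ that is trivial above $S$ and has components $\psi_1,\psi_2,\psi_1+\psi_2$ above $v$.
The three conjugates of $\psi+\sigma\psi$ have sum zero and are distinct at each place above $v$.
They cut out the required extension.
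\end{proof}

\begin{thm}\label{rank3}
Let $K$ be a complete discretely valued field with global residue field, or a finitely generated field that is neither finite nor global.
There is a torsor under a $K$-torus of rank 3 that has a zero-cycle of degree 2 and no closed point of degree 1 or 2.
\end{thm}

\begin{proof}
In the first case, let $\nu$ be the valuation and let $k_0=k$ be the residue field.
In the second case, $K$ is the function field of a smooth variety of dimension $n\geq 1$ over a global field $k_0$.
Local parameters at a separable closed point give a valuation $\nu$ of $K$ that is trivial on $k_0$, with value group $\Z^n$ and with residue field $k$ finite separable over $k_0$.
In both cases, choose $t\in K^*$ with $\nu(t)\notin 2\nu(K^*)$.

Apply (\ref{A4}) to two places $v,v'$ of $k_0$ that split completely in $k$.
The resulting extension $E/k_0$ still has group $A_4$ over $k$.
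Let $K_4$ and $K_6$ be a quartic and a sextic subfield.
By (\ref{classes}), there is $a\in k_0^*$ such that $[K_4/k_0,a]$ is nontrivial at $v$ and is split by $K_6$.
We transport these data to $K$ without changing notation: by unramified lifting in the first case, and by base change in the second.
Let $X$ be the torsor
\[
N_{K_4/K}(z)=at^2.
\]
It has a point over $K_4$.
Over $K_6$, the element $a$ is a norm (by Hensel's lemma in the first case).
So is $t^2$, because $K_4\otimes_KK_6\simeq E\times E$ and $[E:K_6]=2$.
Thus $X$ has a zero-cycle of degree $6-4=2$.

Suppose $X(F)\neq\emptyset$ with $[F:K]\leq 2$.
Extend $\nu$ to $F$, with residue field $f$.
As $A_4$ has no subgroup of index 2, the reduction of the quartic norm form is anisotropic over $f$.
Factoring out a coordinate $c$ of $z$ of least value, we get $at^2=c^4e$, where $e$ is a unit whose residue is a norm.
Then $\nu(t)=2\nu(c)$, so $F/K$ is ramified and $f=k$.
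Reducing $a=(c^2/t)^2e$, we find that over $k$ the element $a$ is a square times a norm.
At a place of $k$ above $v$ the quartic extension is biquadratic, so squares are norms by local class field theory.
This contradicts the choice of $a$.
\end{proof}

Over a global field we need an obstruction that comes from reciprocity.
Return to the general setting $E/K$, $\Gamma$, $\Lambda$.
Let $A$ be a $\Gamma$-module with a $\Gamma$-invariant pairing $\langle\ ,\ \rangle:\Lambda\times A\to W$ into an abelian group.
Let $b:\Gamma\to A$ be a cocycle with $2b=0$, and consider the affine action $g*y=gy+b(g)$.
``Fixed point'' will always refer to this action, while $A^H$ denotes the invariants for the linear action.

\begin{lem}\label{obstruction}
Assume that every cyclic subgroup of $\Gamma$ has a fixed point in $A$.
Let $F/K$ be a separable quadratic extension not contained in $E$.
Assume that at each noncyclic place $v$, the algebra $F_v=F\otimes_KK_v$ is a subfield of $E_w$ and $C_w=\Gal(E_w/F_v)$ is cyclic.
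For cyclic $v$, choose $y_v$ fixed by $\Gamma_w$ and put $\delta_v=2y_v$.
For noncyclic $v$, choose $y_v$ fixed by $C_w$ and put $\delta_v=y_v+h*y_v$, where $h\in\Gamma_w\setminus C_w$.
Then $\delta_v\in A^{\Gamma_w}$, and there is a homomorphism $\lambda:H^1(F,T)\to W$ such that
\[
\lambda(\xi_F)=\sum_v\langle\xi_v,\delta_v\rangle\qquad\text{for all }\xi\in H^1(K,T).
\]
It has the following further properties.
\begin{enumerate}[(1)]
\item If all places are cyclic and $2\xi=0$, then $\lambda(\xi_F)=0$.
\item If $A=\Hom(\Lambda,\Q/\Z)$ with the evaluation pairing, and $\Gamma$ has no fixed point, then $\lambda$ is nonzero on $\Sha(F,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gal(EF/K)=\Gamma\times\langle\tau\rangle$, where $\Gamma=\Gal(EF/F)$, and let $\cV'$ be the set of places of $EF$.
Choose $w'\in\cV'$ above each chosen $w$.
We define a map $y:\cV'\to A$ with $y(gx)=g*y(x)$ for $g\in\Gamma$.
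If $v$ is cyclic, send every place above $gw$ to $g*y_v$.
If $v$ is noncyclic, then $\Gamma$ acts transitively on the places above $v$, the stabilizer of $w'$ is $C_w$, and $\tau w'=hw'$.
In this case send $gw'$ to $g*y_v$.

On $\Lambda[\cV']_0$, put
\[
\lambda\Big(\sum m_xx\Big)=\sum\langle m_x,y(x)\rangle .
\]
This is $\Gamma$-invariant because $\sum m_x=0$, so it defines a homomorphism on $H^1(F,T)$.
Put $\delta(x)=y(x)+y(\tau x)$.
Then $\delta(w')=\delta_v$ and $\delta(\tau x)=\delta(x)$.
Since $2b=0$, we also have $\delta(gx)=g\delta(x)$, and in particular $\delta_v\in A^{\Gamma_w}$.
Restriction from $K$ to $F$ is given by $1+\tau$, and
\[
\lambda\Big((1+\tau)\sum m_xx\Big)=\sum\langle m_x,\delta(x)\rangle .
\]
The right side factors through $\Lambda[\cV']_{\Gamma\times\langle\tau\rangle}=\bigoplus_v\Lambda_{\Gamma_w}$, which gives the formula.

In (1), $y$ is $\tau$-invariant.
So $\lambda$ is defined on $H^1(K,T)$ as well, and $\lambda(\xi_F)=2\lambda(\xi)=0$.

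In (2), suppose that $\lambda$ vanishes on $\Sha(F,T)$.
By \eqref{sha}, it extends to a character of $\Lambda[\cV']_\Gamma$.
This character is given by a map $y':\cV'\to A$ with $y'(gx)=gy'(x)$.
Then $y-y'$ is constant, and its value is a fixed point of $\Gamma$, a contradiction.
\end{proof}

In cases (A) and (H), the cocycle will have the form
\begin{equation}\label{cocycle}
b(h\rho^i)=\varphi(h)\qquad(h\in Q),
\end{equation}
where $\varphi:Q\to A^Q\simeq(\Z/2)^2$ is a surjective $\rho$-equivariant homomorphism.
Affine actions of this kind in case (H) are familiar from the study of quotients of complex 2-tori (cf. \cite{Fuj}).

\begin{lem}\label{SL2}
Let $K$ be a global field in which $-1$ is not a square.
There is a Galois extension $E/K$ with group $\cO^*$ and with exactly one noncyclic place $v$.
This place has odd residue characteristic and decomposition group $Q$.
\end{lem}

\begin{proof}
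Choose a finite place $v$ whose residue field has $q\equiv 3\pmod 4$ elements, and a uniformizer $\pi$ at $v$.
Choose a cyclic cubic extension $L/K$ split at $v$, with group $\langle\sigma\rangle$.
Let $S$ consist of $v$, the archimedean and dyadic places, and the places ramified in $L$.
There is an element $x\in L^*$ such that
\begin{itemize}
\item $x$ has square classes $1,\pi,-\pi$ at the three places above $v$;
\item $x$ is a square at the other places above $S$;
\item away from $S$, the valuation of $x$ is odd at exactly one place $\fp$, and the place $v_0$ of $K$ below $\fp$ splits in $L$.
\end{itemize}
To see this, divide the id\`ele class group of $L$ by the squares and by the local units away from $S$.
The quotient is finite, and the places of $L$ that are not split over $K$ have Dirichlet density zero.
By Chebotarev's theorem, the id\`ele with the prescribed components above $S$ and component 1 elsewhere has the same class as a uniformizer at some split place $\fp$ away from $S$.
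This relation provides $x$.

Put $E_0=L(\sqrt{x\,\sigma x},\sqrt{\sigma x\,\sigma^2x})$.
At a place above $v$, the conjugates of $x\,\sigma x$ have square classes $\pi,-\pi,-1$.
So $E_0/K$ is Galois with group $A_4$, and its decomposition group at $v$ is $V$.
Its decomposition groups have odd order on $S\setminus\{v\}$, and it is unramified outside $S\cup\{v_0\}$.

The obstruction to lifting $\Gamma_K\to A_4=\cO^*/\{\pm1\}$ to $\cO^*$ lies in $\Br(K)[2]$.
By the last paragraph, it vanishes at every place other than $v$ and $v_0$.
At $v$, the tame Galois group has generators $\phi,\iota$ with the relation $\phi\iota\phi^{-1}=\iota^q$.
Any lifts to $Q$ of their images in $V$ satisfy this relation, because $q\equiv3\pmod 4$.
So the obstruction vanishes at $v$, hence at $v_0$ by reciprocity, hence globally.
A lift is surjective, since $-1$ is the square of every element of order 4.
Let $E$ be the extension it defines.

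Cyclic subgroups of $A_4$ have cyclic preimages in $\cO^*$, so only $v$ and $v_0$ can be noncyclic.
At $v$ the decomposition group maps onto $V$, so it is $Q$.
The Hilbert symbols $(-1,x)$ above $v$ have product 1, and all the others are trivial except possibly at $\fp$.
By the product formula, $-1$ is a square in $L_\fp=K_{v_0}$.
The decomposition group at $v_0$ is a subgroup of $Q$.
Its inertia subgroup is tame, and Frobenius acts trivially on it because $\mu_4\subset K_{v_0}$.
So it is an abelian subgroup of $Q$, and is cyclic.
\end{proof}

\begin{thm}\label{rank4}
Let $K$ be a global field in which $-1$ is not a square.
There is a torsor under a $K$-torus of rank 4 that has points over extensions of degrees 6 and 8, and a point of degree at most 2 over every completion, but no closed point of degree 1 or 2.
\end{thm}

\begin{proof}
Take $E$ and $v$ from (\ref{SL2}), and let $T$ be the torus of case (H).
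Let $\xi$ be a class given by (\ref{classes}) with $\xi_v=1\in\cO/\fP$.
The field $E_w$ contains all three quadratic extensions of $K_v$, and each of them splits $\xi_v$.
It remains to show that no quadratic extension $F/K$ splits $\xi$.

Let $A=(\cO\otimes\Q)/\cO$, with $\Gamma$ acting by left multiplication.
Let $W$ be the same abelian group, and put $\langle m,y\rangle=my$.
This pairing is invariant.
We have $A^Q=\fP^{-1}/\cO\simeq(\Z/2)^2$.
As $1-\rho$ has norm 3, it is injective on the 2-torsion of $A$.
So $A^Q$ and $Q/\{\pm1\}$ are isomorphic $\langle\rho\rangle$-modules, and \eqref{cocycle} defines a cocycle $b$ with $b(-1)=b(\rho)=0$.
Every cyclic subgroup has a fixed point, because $1-g$ is surjective on $A$ for $g\neq 1$.
A point fixed by $-1$ is 2-torsion.

We claim that $Q$ has no fixed point.
Otherwise its fixed points form a coset of $A^Q$, which has four elements and is stable under $\rho$.
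So $\rho$ fixes one of them.
This point is 2-torsion and is killed by $1-\rho$, so it is 0.
But $Q$ does not fix 0, since $\varphi\neq 0$.

Suppose $\xi_F=0$.
Since $\xi_v\neq0$, the algebra $F_v$ is a field.
It is contained in $E_w$, and $C_w$ is cyclic of order 4.
Also $F\not\subset E$, since $\Gamma$ has no subgroup of index 2.
So (\ref{obstruction}) applies.
The point $y_v$ is 2-torsion and is not fixed by $Q$, so $\delta_v=h*y_v-y_v\neq0$.
Hence $\lambda(\xi_F)=\langle1,\delta_v\rangle=\delta_v\neq0$, a contradiction.
\end{proof}

In case (A), take $A=\Hom(\Lambda,\Q/\Z)$, the group of functions $V\to\Q/\Z$ modulo constants.
The nonzero elements of $A^V$ are the three characters $\chi_s$ with kernel $\langle s\rangle$, for $s\in V\setminus\{1\}$.
Write $s'=\rho s\rho^{-1}$, and define $b$ by \eqref{cocycle} with $\varphi(s)=\chi_{s'}$.

\begin{lem}\label{affineA}
In case (A), every cyclic subgroup of $\Gamma$ has a fixed point, and $V$ has none.
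If $y$ is fixed by $s\in V\setminus\{1\}$ and $h\in V\setminus\langle s\rangle$, then $y+h*y=\chi_s$.
\end{lem}

\begin{proof}
The subgroups of order 3 are conjugate to $\langle\rho\rangle$, which fixes 0.
Let $y$ be the function equal to $\frac14$ on $\{1,s'\}$ and to 0 elsewhere.
Then $y-sy=\chi_{s'}+\frac14$, so $s$ fixes the class of $y$.
In $A$ we have $s'y=y$ and $2y=\chi_{s'}$, so
\[
y+s'*y=\chi_{s'}+\chi_{s''}=\chi_s .
\]
Any other fixed point of $s$ is $y+z$ with $z\in A^{\langle s\rangle}$.
We have $z+hz=0$, because the map $1+h:A^{\langle s\rangle}\to A^V$ is dual to the transfer, which is zero by (\ref{classes}).
This proves the formula.
A fixed point $y$ of $V$ would satisfy $2y=\chi_s$ for all three $s$, which is impossible.
\end{proof}

\begin{thm}\label{rank7}
Let $K$ be a global field of characteristic $\neq2$.
There is a torsor under a $K$-torus of rank 7 that has a zero-cycle of degree 2 and no closed point of degree 1 or 2.
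\end{thm}

\begin{proof}
Take $E$ from (\ref{A4}), with $v$ nondyadic and $S$ the set of dyadic places.
Let $\Sigma\ni v$ be the set of noncyclic places.
At a place of $\Sigma$, the wild inertia group is normal of odd order in $V$ or $A_4$, hence trivial.
The decomposition group is therefore metacyclic, so it is $V$.

By (\ref{classes}), choose classes $\xi,\xi'$ for the torus of case (A) that are trivial away from $v$ and such that $\xi_v,\xi'_v$ generate $\Lambda_V$.
Let $D$ be the quaternion algebra ramified exactly at $\Sigma$ or at $\Sigma\setminus\{v\}$, whichever has even size.
It has the same splitting fields as a class $\eta$ for a torus of rank 1.
The quartic and sextic subfields of $E$ have even local degrees above $\Sigma$, so they split $(\xi,\xi',\eta)$.

Suppose that a quadratic extension $F$ splits this class.
Then $F$ gives a field at every place of $\Sigma$, and this field lies in the corresponding completion of $E$.
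By (\ref{obstruction}) and (\ref{affineA}), $\langle\xi_v,\chi_s\rangle=\langle\xi'_v,\chi_s\rangle=0$, where $C_w=\langle s\rangle$ at $v$.
This is impossible, since $\chi_s$ is a nonzero character of $\Lambda_V$.
\end{proof}

\begin{rem}
As Colliot-Th\'el\`ene observed (see \cite[Remark 2.6]{GS}), multiplying by copies of $\G_m$ gives examples in every larger rank.
\end{rem}

\section{Tori of Rank 3 over Global Fields}

In this section, we complete the proof of Theorem \ref{main-rank} by showing that $r(K)\geq4$ for a global field $K$.
We use the following theorem of Kunyavski\u\i\ (\cite[Proposition 1]{Kun}; see also \cite[\S 1]{HKY}).
A torus $T$ of rank 3 over a global field has $\Sha(K,T)=0$, unless $T$ is the norm one torus of a quartic field whose Galois closure has group $V$ or $A_4$.
In these two cases $|\Sha(K,T)|\leq2$.
By \eqref{sha}, it then vanishes if some decomposition group contains $V$.

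\begin{lem}\label{local3}
Let $T$ be a torus of rank 3 over a local field $K$.
Every 2-primary class $\xi\in H^1(K,T)$ is split by a separable extension of degree $\ind(\xi)$.
\end{lem}

\begin{proof}
The archimedean case is clear, and the case of odd residue characteristic is (\ref{local}).
In residue characteristic 2, we show that every class of order 2 is split by a separable quadratic extension.
Induction then gives a splitting field of degree equal to the order of $\xi$.

Let $E$ be the minimal splitting field of $T$, and let $\Gamma=\Gal(E/K)\subset GL_3(\Z)$.
If $-1\in\Gamma$, the transfer to the index 2 subgroup $\Gamma\cap SL_3(\Z)$ is $m\mapsto m-m=0$, and its fixed field splits the class.
Otherwise $g\mapsto\det(g)g$ embeds $\Gamma$ in $SL_3(\Z)$, whose finite subgroups are generated by two elements.
Since $K$ has at least three independent quadratic characters, some separable quadratic extension is not contained in $E$.
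Restriction to it is multiplication by 2 on $(\Lambda_\Gamma)_\tors$.
\end{proof}

The passage below to a linearly disjoint extension with prescribed completions is in the spirit of Liang's work on zero-cycles \cite{Lia}.

\begin{thm}\label{lower}
Totaro's question has an affirmative answer for all tori of rank at most 3 over a global field $K$.
\end{thm}

\begin{proof}
We may assume that $T$ has rank 3 and that $\xi\in H^1(K,T)$ is nonzero and $p$-primary.
Let $E$ be the minimal splitting field.
The order of $\Gamma=\Gal(E/K)\subset GL_3(\Z)$ divides 48, so $p\in\{2,3\}$.
If $p=3$, the fixed field of a Sylow 2-subgroup is cubic and splits $\xi$.
So let $p=2$ and $d=\ind(\xi)$.

Let $S$ be a finite set of places containing the noncyclic places and those where $\xi_v\neq0$.
By (\ref{local3}), for each $v\in S$ there is an \'etale $K_v$-algebra of degree $d$ all of whose factors split $\xi_v$.
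For any choice of such algebras, weak approximation and Krasner's lemma give a separable extension $F/K$ of degree $d$ with these completions.
We also make $F$ totally ramified at an auxiliary place that is unramified in $E$.
Then $F$ is linearly disjoint from $E$, and $\xi_F\in\Sha(F,T)$.

By Kunyavski\u\i's theorem applied over $F$, we are done unless $T$ is the norm one torus of a quartic field with $\Gamma=V$ or $A_4$.
The quartic field splits $\xi$, so only $d=2$ remains.
The lattice is that of case (A), restricted to $V$ if $\Gamma=V$.

Suppose that some noncyclic place $v$ has $\xi_v=0$ or has residue characteristic 2.
In the first case take $F_v=K_v\times K_v$.
In the second take for $F_v$ a separable quadratic field not contained in $E_w$, which splits $\xi_v$ because $2\xi=0$.
Then a decomposition group of $EF/F$ contains $V$, so $\Sha(F,T)=0$ and $\xi_F=0$.

Otherwise, every noncyclic place $v$ has odd residue characteristic and $\xi_v\neq0$.
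Since $\Lambda_{A_4}=0$, we have $\Gamma_w=V$ there.
All three quadratic extensions of $K_v$ lie in $E_w$, and by (\ref{classes}) any of them may serve as $F_v$.
Apply (\ref{obstruction}) with the affine action of (\ref{affineA}), fixing the points $y_v$ at the cyclic places once and for all.
Since $|\Sha(F,T)|\leq2$, part (2) of (\ref{obstruction}) shows that $\lambda$ maps $\Sha(F,T)$ isomorphically onto $\frac12\Z/\Z$.
It therefore suffices to arrange that $\lambda(\xi_F)=0$.

If all places are cyclic, this is part (1) of (\ref{obstruction}).
If not, choose a noncyclic place $v$, and vary $F_v=E_w^{\langle s\rangle}$ while keeping the other completions in $S$ fixed.
In the formula for $\lambda(\xi_F)$, only the term $\langle\xi_v,\chi_s\rangle$ changes.
As $\xi_v$ is a nonzero element of $\Lambda_V\simeq(\Z/2)^2$, this term takes both values $0$ and $\frac12$.
For one of the choices we get $\lambda(\xi_F)=0$, and hence $\xi_F=0$.
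\end{proof}

\end{document}
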